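# A short proof of the Bernstein and Erdős conjectures for exponentially weighted interpolation on the half-line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Révész and Szokol proved the Bernstein and Erdős conjectures for Lagrange interpolation on $[0,\infty)$ with the weight $e^{-t}$, together with a homeomorphism theorem and a non-majorization theorem. We give a short, self-contained proof of all these results. The Wronskian of any two pieces of the Lebesgue function is an explicit sum of squares. This gives a discrete maximum principle for the derivatives of the interval maxima, which remains valid where the last maximum degenerates. The results then follow from Hadamard's global inverse function theorem.

## 1. Introduction

Fix $n\ge1$, put $x_0=0$, and let $S=\{x\in\mathbb R^n:0<x_1<\dots<x_n\}$. Write $\Pi_d$ for the real polynomials of degree at most $d$. For $x\in S$ let

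$$
\ell_k(t)=\prod_{j\ne k}\frac{t-x_j}{x_k-x_j},\qquad h_k(t)=e^{x_k-t}\ell_k(t),\qquad L(t)=\sum_{k=0}^n|h_k(t)|,
$$

where $j,k\in\{0,\dots,n\}$. Every $f\in e^{-t}\Pi_n$ equals $\sum_k f(x_k)h_k$. The norm of the weighted interpolation operator is the maximum of the *Lebesgue function* $L$ on $[0,\infty)$.

Let $I_i=[x_{i-1},x_i]$ for $1\le i\le n$ and $I_{n+1}=[x_n,\infty)$. Put

$$
m_i(x)=\max_{I_i}L,\qquad m=(m_1,\dots,m_{n+1}),\qquad \Gamma=(m_2-m_1,\dots,m_{n+1}-m_n).
$$

The operator norm is thus $\max_i m_i(x)$. Since $L=1$ at the nodes, every $m_i\ge1$. Let

$$
X=\{x\in S: m_{n+1}(x)>1\}.
$$

Inequalities between vectors are meant coordinatewise.

**Theorem.**

**(a)** *There is exactly one $x^*\in S$ with $m_1(x^*)=\dots=m_{n+1}(x^*)$, and it lies in $X$. If $m^*$ is the common value, then*
$$
\min_i m_i(x)<m^*<\max_i m_i(x)\qquad\text{for all }x\in S\setminus\{x^*\}.
$$
*In particular, $x^*$ is the unique node system of minimal operator norm.*

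**(b)** *The map $\Gamma:S\to\mathbb R^n$ is a $C^1$ diffeomorphism.*

**(c)** *If $x\ne y$ and $m(x)\le m(y)$, then neither $x$ nor $y$ lies in $X$.*

**(d)** *The set $S\setminus X$ is nonempty. If $x\in S\setminus X$, then every vector $u\ge m(x)$ with $u_{n+1}=1$ equals $m(y)$ for some $y\in S$. In particular, there are pairs with $m_i(x)<m_i(y)$ for all $i\le n$ and $m_{n+1}(x)=m_{n+1}(y)=1$.*

### Previous results

For unweighted interpolation on a compact interval, equioscillation at the optimum was conjectured by Bernstein [1], and the two-sided inequality in (a) by Erdős [3]. The conjectures were proved by Kilgore [6] and by de Boor and Pinkus [2]. The latter also proved the analogues of (b) and (c). Shi [11] gave an abstract version of the method, which assumes that all maximal minors of the Jacobian of $m$ are nonzero.

Kilgore [7] stated the result for the weight $e^{-t}$. However, Szokol [12] showed that this assumption on the minors can fail, because $L$ may attain its maximum on $I_{n+1}$ at the endpoint $x_n$.

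The Theorem is due to Révész and Szokol [10], except for the small refinement in (d) that every such $u$ is attained. Theirs is the only previous proof known to us. Nagy, Révész and Szokol [9] have since extended that method to the Hermite weight.

### What is new

Our contribution is the proof. It differs from that of [10] in three main ways.

1. **A sum-of-squares identity** (Lemma 1) supplies all the sign information needed to compare different pieces of $L$. It replaces the ordering and interlacing of their zeros, the Markov-type theorem of Milev and Naidenov, and the extension of that theorem needed when a degree drops.
2. **A maximum principle** (Lemma 4) shows directly that the Jacobian of $\Gamma$ is nonsingular on all of $S$. We need no minors, no linear independence lemma, no linear programming, and no prior existence of a minimizer. Nor do we need to describe the boundary of $X$ or to prove that $X$ is connected.
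3. **The monotonicity of one scalar function** (Section 5) then gives (a), (c) and (d), without perturbation arguments.

We keep several known ingredients, and prove them again below. The formula for the variation of a piece of $L$ goes back to Kilgore and Cheney [8]. The reduction to the polynomials $q_i$ is due to Braess (see [2, 8]). The use of their sign pattern, and of a global inverse theorem for $\Gamma$, comes from [2]. The log-concavity argument, the use of a critical point outside $I_{n+1}$, and the idea of the properness estimate follow [10]. Lemma 4 is similar in spirit to the diagonal dominance used for sums of translates in [4].

Apart from calculus and linear algebra, we use only the following classical result, which is also used in [10].

**Hadamard's theorem** (see [5]). *A proper $C^1$ map $\mathbb R^n\to\mathbb R^n$ with everywhere nonsingular Jacobian is a $C^1$ diffeomorphism.*

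Here *proper* means that preimages of compact sets are compact. The theorem applies to maps $S\to\mathbb R^n$, because the coordinates $\log(x_i-x_{i-1})$ identify $S$ with $\mathbb R^n$.

## 2. The pieces of the Lebesgue function

Primes denote derivatives in $t$, and we usually suppress the dependence on $x$. Put

$$
\omega(t)=\prod_{k=0}^n(t-x_k),\qquad W(t)=e^{-t}\omega(t),\qquad a_k=\frac1{|W'(x_k)|},
$$

$$
g_k(t)=\frac{a_kW(t)}{t-x_k}=(-1)^{n-k}h_k(t).
$$

For $1\le i\le n+1$ define, on the whole real line,

$$
F_i=\sum_{k<i}g_k-\sum_{k\ge i}g_k,\qquad \sigma_i=(-1)^{n+1-i}.
$$

Inside $I_i$ the function $W$ has sign $\sigma_i$, and $t-x_k>0$ exactly when $k<i$. Hence

$$
\sigma_iF_i=L>0\quad\text{on } I_i .
$$

The values $F_i(x_0),\dots,F_i(x_n)$ are $\pm1$. They alternate in sign, except that $F_i(x_{i-1})=F_i(x_i)$ when $i\le n$.

Write $[f,g]=f'g-fg'$. This bracket is bilinear and antisymmetric.

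**Lemma 1.** *If $1\le i<l\le n+1$, then $[F_i,F_l]>0$ on $\mathbb R$.*

*Proof.* Since $[Wf,Wg]=W^2[f,g]$, we have for $j<k$

$$
[g_j,g_k]=a_ja_k(x_k-x_j)\left(\frac{W(t)}{(t-x_j)(t-x_k)}\right)^2 . \tag{1}
$$

This is nonnegative and vanishes only at the nodes other than $x_j$ and $x_k$. Let

$$
A=\sum_{k<i}g_k,\qquad B=\sum_{i\le k<l}g_k,\qquad C=\sum_{k\ge l}g_k .
$$

Then

$$
[F_i,F_l]=[A-B-C,\;A+B-C]=2[A,B]+2[B,C],
$$

which is twice a sum of terms (1) with $j<k$. The sums $A$ and $B$ are nonempty, so each of the indices $0,\dots,n$ occurs in some term. The terms therefore have no common zero. ∎

Let $J_i$ be the largest open interval containing $I_i$ on which $\sigma_iF_i>0$.

**Lemma 2.** *The function $\sigma_iF_i$ has exactly one critical point $z_i$ in $J_i$. On $J_i$ it increases strictly up to $z_i$ and decreases strictly afterwards. The points $z_i$ depend smoothly on $x$, and*

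$$
z_1<\dots<z_{n+1},\qquad x_{i-1}<z_i<x_i\quad(i\le n).
$$

*Proof.* The polynomial $e^tF_i\in\Pi_n$ has at least $n-1$ sign changes, so all its zeros are real. It is not constant, since its modulus at $x_k$ is $e^{x_k}$. Summing over its zeros $r$, we get

$$
(\log|F_i|)''=-\sum_r\frac1{(t-r)^2}<0\quad\text{on }J_i. \tag{2}
$$

So there is at most one critical point in $J_i$, and if there is one, the stated monotonicity holds.

For $i\le n$, Rolle's theorem gives a critical point in $(x_{i-1},x_i)$. For $i=n+1$, the interval $J_{n+1}$ is bounded below because $F_{n+1}(x_{n-1})=-1$. Thus $F_{n+1}$ tends to $0$ at both ends of $J_{n+1}$, and again there is a critical point.

Smoothness follows from (2) and the implicit function theorem. The perturbed critical point stays in $J_i$, because a compact subinterval of $J_i$ remains free of zeros of $F_i$ under small changes of $x$.

It remains to show that $z_n<z_{n+1}$. By Lemma 1,

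$$
0<[F_n,F_{n+1}](z_n)=-F_n(z_n)F_{n+1}'(z_n).
$$

As $F_n(z_n)<0$, this gives $F_{n+1}'(z_n)>0$. But $F_{n+1}'\le0$ on $[z_{n+1},\infty)$, so $z_n<z_{n+1}$. ∎

Put $M_i=\sigma_iF_i(z_i)$, a smooth function of $x$. By Lemma 2,

$$
m_i=M_i>1\quad(i\le n),\qquad
m_{n+1}=\begin{cases}M_{n+1}>1&\text{if }z_{n+1}>x_n,\\ 1&\text{if }z_{n+1}\le x_n.\end{cases} \tag{3}
$$

In particular, $x\in X$ if and only if $z_{n+1}>x_n$, that is, if and only if $F_{n+1}'(x_n)>0$.

## 3. A maximum principle

For $v\in\mathbb R^n$ let $\partial_v=\sum_{j=1}^n v_j\,\partial/\partial x_j$. Define polynomials $q_i$, and a linear functional $\Lambda_v$ on polynomials, by

$$
q_i(t)=\frac{e^tF_i'(t)}{t-z_i}\in\Pi_{n-1},\qquad
\Lambda_v(q)=\sum_{j=1}^n\frac{v_j\,q(x_j)}{\omega'(x_j)} .
$$

**Lemma 3.** *The map $m$ is $C^1$ on $S$, and*

$$
\partial_vm_i=\beta_i\,\Lambda_v(q_i)\qquad(1\le i\le n+1),
$$

*where every $\beta_i>0$, except that $\beta_{n+1}=0$ when $x\notin X$.*

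*Proof.* Differentiating the identities $F_i(x_j)=\pm1$ gives $(\partial_vF_i)(x_j)=-v_jF_i'(x_j)$, where $v_0=0$. Since $\partial_vF_i\in e^{-t}\Pi_n$, it follows that

$$
\partial_vF_i=-\sum_{j=1}^n v_jF_i'(x_j)\,h_j .
$$

By the definitions,

$$
-F_i'(x_j)\,h_j(z_i)=q_i(x_j)\,e^{-x_j}(z_i-x_j)h_j(z_i)=\frac{q_i(x_j)W(z_i)}{\omega'(x_j)} .
$$

As $F_i'(z_i)=0$, the chain rule now gives

$$
\partial_vM_i=\sigma_i(\partial_vF_i)(z_i)=\sigma_iW(z_i)\,\Lambda_v(q_i). \tag{4}
$$

When $z_i$ is interior to $I_i$, the factor $\beta_i=\sigma_iW(z_i)$ is positive. By (3), this settles the case $i\le n$, and the case $i=n+1$ on the open set $X$.

On the open set where $z_{n+1}<x_n$, the function $m_{n+1}$ is constant. At a point where $z_{n+1}=x_n$ we have $M_{n+1}=1$, and $\nabla M_{n+1}=0$ by (4), because $W(x_n)=0$. So the two smooth functions $M_{n+1}$ and $1$ in (3) agree to first order wherever the two cases meet. Hence $m_{n+1}$ is $C^1$, with zero gradient outside $X$. ∎

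**Lemma 4.** *Let $x\in S$ and $v\ne0$. Then the numbers $\partial_vm_1,\dots,\partial_vm_{n+1}$ are not all equal. The smallest of them is $\le0$, and it is $<0$ if $x\in X$.*

*Proof.* Put

$$
Z(t)=\prod_{l=1}^{n+1}(t-z_l),\qquad K_{il}=\frac{q_i(z_l)}{Z'(z_l)} .
$$

Let $l\ne i$. Since $F_l'(z_l)=0$, we have $F_i'(z_l)F_l(z_l)=[F_i,F_l](z_l)$. By Lemma 1 this has the sign of $l-i$, which is the sign of $z_l-z_i$. Hence $q_i(z_l)$ has the sign of $F_l(z_l)$, namely $\sigma_l$. This is also the sign of $Z'(z_l)$, so

$$
K_{il}>0\qquad(l\ne i).
$$

For $q\in\Pi_{n-1}$, Lagrange's formula at the points $z_l$ reads

$$
q(t)=\sum_{l=1}^{n+1}\frac{q(z_l)}{Z'(z_l)}\cdot\frac{Z(t)}{t-z_l}.
$$

Put $c_l=\Lambda_v\big(Z(t)/(t-z_l)\big)$. Comparing the coefficients of $t^n$, and applying $\Lambda_v$, we get respectively

$$
0=\sum_l\frac{q(z_l)}{Z'(z_l)},\qquad \Lambda_v(q)=\sum_l c_l\,\frac{q(z_l)}{Z'(z_l)} . \tag{5}
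$$

The $c_l$ are not all equal. Otherwise (5) would give $\Lambda_v=0$ on $\Pi_{n-1}$, and then $v=0$, since the values $q(x_1),\dots,q(x_n)$ can be prescribed freely.

Taking $q=q_i$ in (5) and using Lemma 3, we obtain

$$
\partial_vm_i=\beta_i\sum_{l\ne i}K_{il}\,(c_l-c_i). \tag{6}
$$

Choose an index $r$ at which $c_i$ is largest and an index $s$ at which it is smallest. Then $r\ne s$, and the sum in (6) is negative for $i=r$ and positive for $i=s$. Thus

$$
\partial_vm_r\le0\le\partial_vm_s .
$$

At most one $\beta_i$ vanishes, so at least one of these inequalities is strict. If $x\in X$, both are strict. ∎

## 4. Properness

**Lemma 5.** *The map $\Gamma:S\to\mathbb R^n$ is proper.*

*Proof.* Since $\Gamma$ is continuous, it suffices to show that for each $D\ge0$ the condition $\max_i m_i-\min_i m_i\le D$ confines $x$ to a compact subset of $S$. As $m_i\ge1$, this condition gives $L\le(1+D)m_i$ on $[0,\infty)$ for every $i$.

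One of the $n+2$ points $0,2,\dots,2n+2$, call it $s$, is at distance at least $1$ from all $n+1$ nodes. Hence, for every $k$,

$$
|h_k(t)|\le e^{2n+2}\,|h_k(s)|\,\rho(t),\qquad\text{where}\quad \rho(t)=e^{-t}\max_{0\le p\le n}\prod_{j\ne p}|t-x_j| .
$$

Sum over $k$ at a point $t_i\in I_i$ where $L(t_i)=m_i$. This gives $m_i\le e^{2n+2}(1+D)\,m_i\,\rho(t_i)$, so

$$
\rho(t_i)\ge\varepsilon:=\frac{e^{-2n-2}}{1+D}\qquad(1\le i\le n+1).
$$

On $I_{n+1}$ we have $\rho(t)\le t^ne^{-t}$. Therefore $x_n\le t_{n+1}\le R$, with $R$ depending only on $n$ and $D$.

For $i\le n$, each product in $\rho(t_i)$ contains $|t_i-x_{i-1}|$ or $|t_i-x_i|$ as a factor. Therefore $\varepsilon\le(x_i-x_{i-1})R^{n-1}$. So the nodes are bounded, and their gaps are bounded away from zero. ∎

## 5. Proof of the Theorem

**Part (b).** By Lemma 3, $\Gamma$ is $C^1$. By Lemma 4, $\partial_v\Gamma\ne0$ whenever $v\neq0$. By Lemma 5, $\Gamma$ is proper. Hadamard's theorem gives (b).

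**A monotone function.** For $u\in\mathbb R^{n+1}$ let

$$
\xi(u)=\Gamma^{-1}(u_2-u_1,\dots,u_{n+1}-u_n).
$$

The vectors $m(\xi(u))$ and $u$ have the same consecutive differences. So, with $\mathbf 1=(1,\dots,1)$,

$$
m(\xi(u))=u-\tau(u)\mathbf 1 \tag{7}
$$

for a $C^1$ function $\tau:\mathbb R^{n+1}\to\mathbb R$. For every $x\in S$ we have $\xi(m(x))=x$ and $\tau(m(x))=0$.

Differentiate (7) with respect to $u_k$. With $v=\partial\xi/\partial u_k$, and $e_k$ the $k$th unit vector, we get

$$
(\partial_vm)(\xi(u))=e_k-\frac{\partial\tau}{\partial u_k}\,\mathbf 1 .
$$

The right side is nonzero, so $v\ne0$. Its smallest coordinate is $-\partial\tau/\partial u_k$. Lemma 4 therefore gives, for every $k$,

$$
\frac{\partial\tau}{\partial u_k}(u)\ge0,\quad\text{with strict inequality if }\xi(u)\in X. \tag{8}
$$

**Part (c).** Let $x\ne y$ and $\delta=m(y)-m(x)\ge0$. By (b), $\delta\ne0$. The function $\varphi(s)=\tau(m(x)+s\delta)$ is nondecreasing by (8), and $\varphi(0)=\varphi(1)=0$. Hence $\varphi'(0)=\varphi'(1)=0$. But by (8), $x\in X$ would give $\varphi'(0)>0$, and $y\in X$ would give $\varphi'(1)>0$.

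**Part (a).** By (b), $x^*=\Gamma^{-1}(0)$ is the only node system at which all $m_i$ are equal. It lies in $X$, since $m_{n+1}(x^*)=m_1(x^*)>1$ by (3). For $x\ne x^*$, part (c) excludes both $m(x)\le m^*\mathbf 1$ and $m(x)\ge m^*\mathbf 1$. This is the asserted two-sided inequality.

**Part (d).** We have

$$
F_{n+1}'(x_n)=-1+\sum_{k=0}^n(-1)^{n-k}e^{x_k-x_n}\ell_k'(x_n)\le-1+\sum_{k=0}^n|\ell_k'(x_n)| .
$$

Replacing $x$ by $Tx$ divides the last sum by $T$. By the criterion after (3), $Tx\notin X$ for large $T$.

Finally, let $x\notin X$, and let $u\ge m(x)$ with $u_{n+1}=1$. By (8) and the last coordinate of (7),

$$
0=\tau(m(x))\le\tau(u)=1-m_{n+1}(\xi(u))\le0 .
$$

So $\tau(u)=0$, and (7) gives $m(y)=u$ for $y=\xi(u)$. ∎
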